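\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=({\roman*})}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\e{\epsilon}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Co-amenable subgroups in higher rank]
{Critical exponents and growth indicators for co-amenable subgroups of discrete groups in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete subgroup of a semisimple real algebraic group, with no infinite solvable normal subgroup. We prove that every co-amenable subgroup of $\Gamma$ has the same critical exponent as $\Gamma$. Dey, Oh and Tsouvalas proved this for normal subgroups of Zariski dense Borel--Anosov groups and left the general Zariski dense case open. When $\Gamma$ is Zariski dense, we also determine the whole growth indicator of a co-amenable normal subgroup $N$: it is the same as that of $N[\Gamma,\Gamma]$.
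\end{abstract}

\maketitle

\section{Introduction}

In negative curvature, passing to an amenable cover does not change the growth rate of an orbit. Precisely, let $\Gamma$ be a discrete group of isometries of a space $X$ with base point $o$, and let
\[
\delta_\Gamma=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma : d(o,\gamma o)\le R\}
\]
be its critical exponent. Roblin \cite{Roblin} proved that if $X$ is CAT$(-1)$, $\Gamma$ is non-elementary and $N$ is a normal subgroup with $\Gamma/N$ amenable, then $\delta_N=\delta_\Gamma$. This belongs to a line of results going back to Kesten \cite{Kesten} and Brooks \cite{Brooks}. It has a version for subgroups $H$ that are not normal, where one asks that $H$ be \emph{co-amenable}, i.e.\ that $\ell^\infty(H\backslash\Gamma)$ carry a $\Gamma$-invariant mean. For Gromov hyperbolic spaces, this version and its converse are studied in \cite{CDS} and \cite{CDST}. Coulon \cite{Coulon} extended Roblin's theorem to proper actions with a contracting element.

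None of these results applies to a symmetric space $X=G/K$ of higher rank. Here the displacement of $g\in G$ is a vector $\mu(g)$ in a Weyl chamber $\fa^+$, and Quint's \emph{growth indicator} $\psi_\Gamma(v)$ measures the growth of $\Gamma$ in the direction $v\in\fa^+$. It is non-negative on the \emph{limit cone} of $\Gamma$ and equal to $-\infty$ elsewhere. Inversion acts on directions by the opposition involution $\iota$, so counting in a fixed direction is not a symmetric problem.

This lack of symmetry matters. Dey, Oh and Tsouvalas \cite{DOT} found Zariski dense Schottky groups $\Gamma$ and normal subgroups $N$ with $\Gamma/N\cong\mathbb Z$ for which $\psi_N\ne\psi_\Gamma$, and even for which the limit cones differ, contrary to an assertion in \cite{GT}. On the positive side, they showed that if $\Gamma$ is Zariski dense and Borel--Anosov, and $N$ is normal and co-amenable, then $\psi_N=\psi_\Gamma$ on the fixed set of $\iota$ and $\delta_N=\delta_\Gamma$. Their proof uses Roblin's averaging argument and needs $\mu$ to be coarsely additive along geodesics of $\Gamma$. They note that it extends to relatively Morse groups, and they state as an open problem whether $\delta_N=\delta_\Gamma$ for all Zariski dense discrete groups $\Gamma$.

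Our first result solves this problem. It requires neither normality nor Zariski density.

\begin{theorem}\label{th:exponent}
Suppose that
\begin{itemize}
\item $G$ is a connected semisimple real algebraic group,
\item $\Gamma<G$ is a discrete subgroup with no infinite solvable normal subgroup (for example, a Zariski dense discrete subgroup), and
\item $H$ is a co-amenable subgroup of $\Gamma$.
\end{itemize}
Then $\delta_H=\delta_\Gamma$.
\end{theorem}

Our second result describes the directions that are not fixed by $\iota$. It is modelled on a theorem of Sharp \cite{Sharp}, which builds on work of Dougall and Sharp \cite{DS21}, \cite{DS24}: with no symmetry assumption, an amenable extension of a Markov shift has the same Gurevi\v{c} pressure as its abelianization. Under further hypotheses, this common value is found by twisting the potential by a real character and minimizing over the character.

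For $\chi\in\Hom(\Gamma,\R)$, let $\psi_\Gamma^\chi$ be the growth indicator in which $\gamma$ is counted with weight $e^{\chi(\gamma)}$ (see section \ref{sec:background}). If $N$ is normal in $\Gamma$, we regard $\Hom(\Gamma/N,\R)$ as the set of characters that vanish on $N$. These also vanish on $N[\Gamma,\Gamma]$, so
\begin{equation}\label{eq:easy}
\psi_N\le\psi_{N[\Gamma,\Gamma]}\le\psi_\Gamma^\chi
\qquad\text{for all }\chi\in\Hom(\Gamma/N,\R).
\end{equation}

\begin{theorem}\label{th:main}
Suppose that
\begin{itemize}
\item $G$ is a connected semisimple real algebraic group,
\item $\Gamma<G$ is discrete and Zariski dense,
\item $H$ is a co-amenable subgroup of $\Gamma$, and
\item $N$ is a normal subgroup of $\Gamma$ contained in $H$.
\end{itemize}
Then, for all $v\in\fa^+$,
\begin{equation}\label{eq:main}
\psi_H(v)\ge\inf_{\chi\in\Hom(\Gamma/N,\R)}\psi_\Gamma^\chi(v).
\end{equation}
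In particular, $\psi_H(v)=\psi_\Gamma(v)$ whenever $\iota v=v$, and if $\Gamma/N$ is amenable then
\[
\psi_N=\psi_{N[\Gamma,\Gamma]}=\inf_{\chi\in\Hom(\Gamma/N,\R)}\psi_\Gamma^\chi
\qquad\text{on all of }\fa^+.
\]
\end{theorem}

\begin{remarks}
(i) Neither theorem assumes that $\Gamma$ is finitely generated. The hypothesis on solvable normal subgroups in Theorem \ref{th:exponent} cannot be dropped: a parabolic cyclic subgroup of $\mathrm{SL}_2(\R)$ has positive critical exponent, and its trivial subgroup is co-amenable.

\noindent
(ii) As far as we know, the formula for $\psi_N$ is new even for Schottky groups. It shows that real characters, which produce the examples in \cite{DOT}, are the only obstruction to equality. Indeed, if $\Gamma/N$ is amenable then $N$ and $N[\Gamma,\Gamma]$ have the same limit cone, and if also $\Hom(\Gamma/N,\R)=0$ then $\psi_N=\psi_\Gamma$.

\noindent
(iii) Taking $N$ trivial, we see that $[\Gamma,\Gamma]$ has the smallest growth indicator among all co-amenable subgroups of $\Gamma$. Every later term of the derived series has this same growth indicator.
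\end{remarks}

Amenability is used only in Lemma \ref{lem:mean}. This is the argument of \cite{Sharp} and \cite{DS24}, which originates with Roblin, transferred to a Schreier graph: an invariant mean, applied to the logarithm of a positive superharmonic function, produces a character. A general discrete group has no symbolic coding on which to run this argument. In its place we construct a random walk that has no drift along any character of $\Gamma/N$, moves in a direction close to $v$, and has almost maximal entropy. The last two properties fail only with exponentially small probability, while co-amenability makes visits to a conjugate of $H$ more likely than that.

Two other ingredients have precedents. Lemma \ref{lem:separators} is a variant of the finite set trick of Abels, Margulis and Soifer \cite{AMS}, which also underlies Quint's generic product \cite{Quint}. Asking that most elements of the set work is familiar from the Schottky sets in \cite{Gouezel}. Lemma \ref{lem:factorizations} recovers a path from its endpoint, in the spirit of Kaimanovich's ray criterion \cite{Kaimanovich}.

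The paper is arranged as follows. Section \ref{sec:background} recalls Cartan projections and growth indicators. Section \ref{sec:products} gives two estimates for products, and section \ref{sec:walks} uses them to construct the random walk. Theorem \ref{th:main} is proved in section \ref{sec:amenable} and Theorem \ref{th:exponent} in section \ref{sec:exponent}.

\section{Cartan projections and growth indicators}\label{sec:background}

Throughout, $G$ is the identity component of the group of real points of a connected semisimple algebraic group $\mathbf G$ over $\R$. We may assume that $G$ is not compact. Fix a Cartan decomposition $G=K\exp(\fa^+)K$, where $\fa^+$ is a closed Weyl chamber in a Cartan subspace $\fa$. The \emph{Cartan projection} $\mu:G\to\fa^+$ is defined by $g\in K\exp(\mu(g))K$.

Give $X=G/K$ any $G$-invariant Riemannian metric and put $o=K$. Then $X$ is CAT$(0)$, and there is a Euclidean norm on $\fa$ such that
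\[
|g|:=d(o,go)=\|\mu(g)\|.
\]
The \emph{opposition involution} is the linear isometry $\iota$ of $\fa$ with $\mu(g^{-1})=\iota\mu(g)$. We use two standard facts; see Lemma 2.3 of \cite{Kassel} for the first and Chapter 6 of \cite{BQ} for the second.

\begin{lemma}\label{lem:cartan}
\begin{enumerate}
\item For all $g,h\in G$, we have $\|\mu(gh)-\mu(h)\|\le|g|$ and $\|\mu(gh)-\mu(g)\|\le|h|$.
\item There are irreducible algebraic representations $\tau_1,\dots,\tau_r$ of $G$ on Euclidean spaces, and a basis $\omega_1,\dots,\omega_r$ of $\fa^*$, such that $\log\|\tau_i(g)\|=\omega_i(\mu(g))$ for all $g\in G$.
\end{enumerate}
\end{lemma}

Let $\Gamma<G$ be discrete, with identity $e$. Since balls in $X$ have at most exponential volume, there is $\kappa>0$ such that
\begin{equation}\label{eq:volume}
\#\{\gamma\in\Gamma:|\gamma|\le R\}\le e^{\kappa(R+1)}\qquad\text{for all }R\ge0.
\end{equation}
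For a unit vector $v\in\fa^+$ and $\theta>0$, let
\[
\mathcal C(v,\theta)=\bigl\{u\in\fa:\bigl\|u-\|u\|v\bigr\|\le\theta\|u\|\bigr\}.
\]
For $\chi\in\Hom(\Gamma,\R)$, define
\[
\psi_\Gamma^\chi(v)=\inf_{\theta>0}\ \inf\Biggl\{s\in\R:
\sum_{\substack{\gamma\in\Gamma\\ \mu(\gamma)\in\mathcal C(v,\theta)}}
e^{\chi(\gamma)-s|\gamma|}<\infty\Biggr\}\in[-\infty,\infty],
\]
and extend $\psi_\Gamma^\chi$ to $\fa^+$ by positive homogeneity, with value $0$ at $0$. The growth indicator is $\psi_\Gamma=\psi_\Gamma^0$.

\begin{lemma}[Quint \cite{Quint}]\label{lem:quint}
If $\Gamma$ is discrete and Zariski dense, then $\psi_\Gamma$ is concave and $\delta_\Gamma=\max\{\psi_\Gamma(v):v\in\fa^+,\ \|v\|=1\}$.
\end{lemma}

The directions fixed by $\iota$ have two useful properties.

\begin{lemma}\label{lem:symmetric}
Let $\Gamma$ be discrete and Zariski dense.
\begin{enumerate}
\item If $\iota v=v$ then $\psi_\Gamma^\chi(v)\ge\psi_\Gamma(v)$ for all $\chi\in\Hom(\Gamma,\R)$.
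\item There is a unit vector $v\in\fa^+$ with $\iota v=v$ and $\psi_\Gamma(v)=\delta_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is a unit vector fixed by $\iota$, then $\{\gamma:\mu(\gamma)\in\mathcal C(v,\theta)\}$ is closed under inversion. Hence $e^{\chi(\gamma)}$ may be replaced by $\cosh\chi(\gamma)\ge1$ in the series above. This gives (i).

For (ii), take a unit vector $u\in\fa^+$ with $\psi_\Gamma(u)=\delta_\Gamma$ and put $u'=(u+\iota u)/2$. Then $0<\|u'\|\le1$, because $\fa^+$ contains no line. Since $\psi_\Gamma\circ\iota=\psi_\Gamma$, concavity gives $\psi_\Gamma(u')\ge\delta_\Gamma\ge0$. So $v=u'/\|u'\|$ has the required properties.
\end{proof}

\section{Products in a Zariski dense group}\label{sec:products}

From here until the end of section \ref{sec:amenable}, $\Gamma$ is discrete and Zariski dense. We first show that inserting a random element of bounded size makes $\mu$ almost additive, with high probability.

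\begin{lemma}\label{lem:separators}
For every $\e>0$ there are a finitely supported symmetric probability measure $\nu$ on $\Gamma$, with $\nu(e)>0$, and a constant $C\ge1$, such that for all $g,h\in G$,
\[
\nu\bigl\{f:\|\mu(gfh)-\mu(g)-\mu(h)\|>C\bigr\}\le\e.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A_i$ be the linear span of $\tau_i(G)$, let $d_i=\dim\mathcal A_i$ and let $d_0=d_1+\dots+d_r$. The preimage under $\tau_i$ of a proper subspace of $\mathcal A_i$ is a proper Zariski closed subset of $G$. Since $\mathbf G$ is irreducible, finitely many such sets cannot cover $\Gamma$. We can therefore choose $f_1,f_2,\ldots\in\Gamma$ inductively so that, for each $i$, the element $\tau_i(f_k)$ is not in the span of any set of fewer than $d_i$ of its predecessors. Then any $d_i$ terms of the sequence $(\tau_i(f_k))_k$ form a basis of $\mathcal A_i$.

Fix $m\ge d_0$ with $(2d_0+1)/(2m+1)\le\e$. If $x,y$ are unit vectors in the space of $\tau_i$, irreducibility shows that the functional $A\mapsto\langle Ax,y\rangle$ is non-zero on $\mathcal A_i$. So the $d_i$-th smallest of the numbers $|\langle\tau_i(f_k)x,y\rangle|$, $1\le k\le m$, is positive. It depends continuously on $(x,y)$, so it is bounded below by some $c>0$ independent of $x$, $y$ and $i$.

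Given $g,h\in G$ and $i$, choose unit vectors $x,x',y,y'$ with
\[
\tau_i(h)x'=\|\tau_i(h)\|x,\qquad \tau_i(g)^*y'=\|\tau_i(g)\|y.
\]
Considering $\langle\tau_i(gf_kh)x',y'\rangle$, we obtain
\[
|\langle\tau_i(f_k)x,y\rangle|\le
\frac{\|\tau_i(gf_kh)\|}{\|\tau_i(g)\|\,\|\tau_i(h)\|}\le\|\tau_i(f_k)\|.
\]
By Lemma \ref{lem:cartan}(ii), there is $C\ge1$, independent of $g$ and $h$, such that
\[
\|\mu(gf_kh)-\mu(g)-\mu(h)\|\le C
\]
for all but at most $d_0$ indices $k\le m$. The same is true with $f_k^{-1}$ in place of $f_k$, since $\mu(gf_k^{-1}h)=\iota\mu(h^{-1}f_kg^{-1})$. Let $\nu$ be the law of a uniformly chosen term of the list $e,f_1,f_1^{-1},\dots,f_m,f_m^{-1}$.
\end{proof}

Next we show that an element has few factorizations whose total length is close to its own.

\begin{lemma}\label{lem:factorizations}
For every $\eta>0$ there is $B\ge1$ such that, for all $w\in\Gamma$, $n\ge1$ and $\ell\ge0$,
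\[
\#\Bigl\{(y_1,\dots,y_n)\in\Gamma^n: y_1\cdots y_n=w,\ \sum_{j=1}^n|y_j|\le\ell\Bigr\}
\le e^{\eta\ell+B(n+\ell-|w|)}.
\]
\end{lemma}

\begin{proof}
For $y,w\in\Gamma$ put $\Delta(y,w)=|y|+|y^{-1}w|-|w|\ge0$. Write $a=|y|$, $b=|y^{-1}w|$, $c=|w|$ and $\Delta=a+b-c$. Let $z$ be the point of the geodesic $[o,wo]$ at distance $\min(a,c)$ from $o$. We claim that
\begin{equation}\label{eq:cat0}
d(yo,z)^2\le2a\Delta.
\end{equation}
This is trivial if $a=0$. If $0<a\le c$, comparison with a Euclidean triangle gives
\[
d(yo,z)^2\le\frac ac\bigl(b^2-(c-a)^2\bigr)=\frac ac\,\Delta\,(b+c-a)\le2a\Delta.
\]
If $a>c$ then $d(yo,z)=b$, and we have both $b\le\Delta$ and $b\le2a$. This proves (\ref{eq:cat0}).

Fix $w$ and integers $k\ge0$ and $D\ge1$, and consider those $y\in\Gamma$ with $k\le|y|<k+1$ and $D-1\le\Delta(y,w)<D$. By (\ref{eq:cat0}), any two of them satisfy $|y^{-1}y'|\le1+2\sqrt{2(k+1)D}$. By (\ref{eq:volume}), their number is at most
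\[
\exp\bigl(2\kappa+2\kappa\sqrt{2(k+1)D}\bigr)
\le\exp\Bigl(2\kappa+\frac{\eta(k+1)}2+\frac{4\kappa^2D}\eta\Bigr).
\]
Summing over $k$ and $D$, we see that $\sum_y e^{-\eta|y|-B\Delta(y,w)}$ is bounded uniformly in $w\in\Gamma$ and $B\ge1+4\kappa^2/\eta$. So, for $B$ large enough,
\begin{equation}\label{eq:onestep}
\sum_{y\in\Gamma}e^{-\eta|y|-B\Delta(y,w)}\le e^B\qquad\text{for all }w\in\Gamma.
\end{equation}

For $(y_1,\dots,y_n)\in\Gamma^n$, put $w_1=w$ and $w_{j+1}=y_j^{-1}w_j$. Applying (\ref{eq:onestep}) to $y_n,\dots,y_1$ in turn gives
\[
\sum_{y_1,\dots,y_n}\ \prod_{j=1}^n e^{-\eta|y_j|-B\Delta(y_j,w_j)}\le e^{Bn}.
\]
If $y_1\cdots y_n=w$, then $\sum_j\Delta(y_j,w_j)$ telescopes to $\sum_j|y_j|-|w|$. Each sequence counted in the statement therefore contributes at least $e^{-\eta\ell-B(\ell-|w|)}$ to the sum, and the lemma follows.
\end{proof}

\section{Centred random walks}\label{sec:walks}

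Fix a normal subgroup $N$ of $\Gamma$. We call a finitely supported probability measure $q$ on $\Gamma$ \emph{$N$-centred} if the semigroup generated by its support is a group $\Lambda$ and
\[
\sum_\gamma q(\gamma)\chi(\gamma)=0
\]
for every homomorphism $\chi:\Lambda\to\R$ that vanishes on $N\cap\Lambda$. The random walk with law $q$ is $Z_n=Y_1\cdots Y_n$, where the $Y_j$ are independent with law $q$.

In this section we also fix a unit vector $v\in\fa^+$ and a real number $s$ such that
\begin{equation}\label{eq:s}
s<\psi_\Gamma^\chi(v)\qquad\text{for all }\chi\in\Hom(\Gamma/N,\R).
\end{equation}
Minimizing over characters turns this inequality into a centred measure with large entropy.

\begin{lemma}\label{lem:centred}
For every $\e>0$ there is an $N$-centred measure $p$, whose support is symmetric and contains $e$, such that $T=\sum_\gamma p(\gamma)|\gamma|$ satisfies
\[
T\ge\frac1\e,\qquad
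\Bigl\|\sum_\gamma p(\gamma)\mu(\gamma)-Tv\Bigr\|\le\e T,\qquad
-\sum_\gamma p(\gamma)\log p(\gamma)\ge sT.
\]
\end{lemma}

\begin{proof}
Let $\beta>0$ be a large constant, to be chosen later, and put
\[
b(\gamma)=1+\bigl\|\mu(\gamma)-|\gamma|v\bigr\|,\qquad
m(\gamma)=e^{-s|\gamma|-\beta b(\gamma)}.
\]
If $\mu(\gamma)\in\mathcal C(v,\theta)$ then $m(\gamma)\ge e^{-\beta}e^{-(s+\beta\theta)|\gamma|}$. Given $\chi$, we can use (\ref{eq:s}) to choose $\theta$ with $s+\beta\theta<\psi_\Gamma^\chi(v)$. Hence
\begin{equation}\label{eq:diverge}
\sum_{\gamma\in\Gamma}m(\gamma)e^{\chi(\gamma)}=\infty
\qquad\text{for all }\chi\in\Hom(\Gamma/N,\R).
\end{equation}

Let $A_k$ be finite symmetric sets, containing $e$ and increasing to $\Gamma$. Let $E_k$ be the finite-dimensional space of homomorphisms $\langle A_k\rangle\to\R$ that vanish on $N\cap\langle A_k\rangle$. Since $A_k$ is symmetric, the function
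\[
\Xi_k(\chi)=\sum_{\gamma\in A_k}m(\gamma)e^{\chi(\gamma)}
\]
is proper on $E_k$, and so it attains its minimum at some $\chi_k$.

Suppose that $\Xi_k(\chi_k)\le1$ for all $k$. Then
\[
\log m(\gamma^{-1})\le\chi_k(\gamma)\le-\log m(\gamma)\qquad\text{for }\gamma\in A_k,
\]
so a subsequence of $(\chi_k)$ converges pointwise to some $\chi\in\Hom(\Gamma/N,\R)$. Fatou's lemma gives $\sum_\gamma m(\gamma)e^{\chi(\gamma)}\le1$, contradicting (\ref{eq:diverge}).

We may therefore fix $k$ with $\Xi_k(\chi_k)>1$ and define
\[
p(\gamma)=m(\gamma)e^{\chi_k(\gamma)}/\Xi_k(\chi_k),\qquad\gamma\in A_k.
\]
The vanishing of the derivative of $\Xi_k$ at $\chi_k$ says exactly that $p$ is $N$-centred. In particular, $\chi_k$ has mean zero under $p$. Writing $h(p)=-\sum p\log p$ and $\bar b=\sum p(\gamma)b(\gamma)\ge1$, we get
\[
h(p)=sT+\beta\bar b+\log\Xi_k(\chi_k)\ge sT+\beta\bar b.
\]
This gives the third inequality in the statement.

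By (\ref{eq:volume}), the number $c_0=\log\sum_{\gamma\in\Gamma}e^{-(\kappa+1)|\gamma|}\ge0$ is finite, and Jensen's inequality gives $h(p)\le(\kappa+1)T+c_0$. Hence
\[
(\beta-c_0)\bar b\le(\kappa+1+|s|)T.
\]
If $\beta$ was chosen large enough, then $\bar b\le\e T$. This implies the first two inequalities.
\end{proof}

We say that a sequence of events $\Omega_n$ is \emph{overwhelming} if $1-\PP(\Omega_n)=O(e^{-cn})$ for some $c>0$.

\begin{proposition}\label{prop:walk}
For every $0<\eta<1$ there are a random walk $(Z_n)$ whose law is $N$-centred and charges $e$, a number $T>0$, and an overwhelming sequence of events $\Omega_n$, such that
\begin{enumerate}
\item $\EE|Z_1|\le(1+\eta)T$;
\item $\|\mu(Z_n)-nTv\|\le\eta nT$ on $\Omega_n$;
\item $\PP(\Omega_n\cap\{Z_n=w\})\le e^{-(s-3\eta)nT}$ for all $w\in\Gamma$ and $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $B$ from Lemma \ref{lem:factorizations} and put $\e=\eta/(10B)$. Take $\nu$ and $C$ from Lemma \ref{lem:separators}, and enlarge $C$ so that $|f|\le C$ on the support of $\nu$. Then take $p$ and $T$ from Lemma \ref{lem:centred}, applied with $\e/C$ in place of $\e$. In particular,
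\begin{equation}\label{eq:scales}
1\le C\le\e T.
\end{equation}

Let $Y_j=\gamma_jf_j$, where the $\gamma_j$ have law $p$, the $f_j$ have law $\nu$, and all are independent. The supports of $p$ and $\nu$ are symmetric and contain $e$. So the semigroup generated by the support of $p*\nu$ is the group generated by the two supports. Since $p$ is $N$-centred and $\nu$ is symmetric, $p*\nu$ is $N$-centred. Part (i) follows from (\ref{eq:scales}).

Fix $n$, put $R_j=Y_{j+1}\cdots Y_n$ (with $R_n=e$), and let
\[
D_j=\|\mu(\gamma_jf_jR_j)-\mu(\gamma_j)-\mu(R_j)\|,\qquad
U_j=|\gamma_j|\mathbf 1_{\{D_j>C\}}.
\]
Lemma \ref{lem:cartan}(i) gives $D_j\le2|\gamma_j|+C$, and hence $D_j\le C+2U_j$. By telescoping,
\begin{equation}\label{eq:telescope}
\Bigl\|\mu(Z_n)-\sum_{j=1}^n\mu(\gamma_j)\Bigr\|\le Cn+2\sum_{j=1}^nU_j.
\end{equation}
Let $\Omega_n$ be the event that the following four inequalities hold:
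\begin{align*}
\sum_jU_j&\le2\e nT, &
\Bigl\|\sum_j\mu(\gamma_j)-nTv\Bigr\|&\le2\e nT,\\
\sum_j|\gamma_j|&\le(1+\e)nT, &
\prod_jp(\gamma_j)&\le e^{-(s-\e)nT}.
\end{align*}

Reveal the pairs $(\gamma_j,f_j)$ in the order $j=n,\dots,1$. The variables $U_j$ are bounded independently of $n$. Since $f_j$ is independent of $\gamma_j$ and of the pairs already revealed, Lemma \ref{lem:separators} shows that the conditional mean of $U_j$ is at most $\e T$. By the Azuma--Hoeffding inequality, the first inequality fails with exponentially small probability. The other three (the last after taking logarithms) concern sums of bounded independent identically distributed variables, whose means are controlled by Lemma \ref{lem:centred}. By Hoeffding's inequality they too fail with exponentially small probability. So $(\Omega_n)$ is overwhelming.

On $\Omega_n$, (\ref{eq:scales}) and (\ref{eq:telescope}) give
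\[
\|\mu(Z_n)-nTv\|\le7\e nT,\qquad \sum_j|Y_j|\le\ell:=(1+2\e)nT.
\]
This proves (ii). For (iii), we may assume that $|w|\ge(1-7\e)nT$, so that $n+\ell-|w|\le10\e nT$. By Lemma \ref{lem:factorizations}, the number of values taken by $(Y_1,\dots,Y_n)$ on $\Omega_n\cap\{Z_n=w\}$ is at most
\[
e^{\eta\ell+10B\e nT}=e^{(2+2\e)\eta nT}.
\]
Once we condition on $f_1,\dots,f_n$, such a value determines $\gamma_1,\dots,\gamma_n$. So the probability that $\Omega_n$ occurs and this value is taken is at most $e^{-(s-\e)nT}$. Since $(2+2\e)\eta+\e\le3\eta$, we obtain (iii).
\end{proof}

\section{Co-amenability implies equality}\label{sec:amenable}

We now bring in the invariant mean. In the next lemma and its corollary, $\Gamma$ may be any countable group, $H$ is co-amenable in $\Gamma$, and $N$ is a normal subgroup of $\Gamma$ contained in $H$. The support of the walk need not generate $\Gamma$, and for this reason we allow ourselves to conjugate $H$.

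\begin{lemma}\label{lem:mean}
Let $(Z_n)$ be a random walk with $N$-centred law $q$. For every $0<t<1$ there is a conjugate $H'$ of $H$ in $\Gamma$ such that
\[
\sum_{n=0}^\infty t^{-n}\,\PP(Z_n\in H')=\infty.
\]
\end{lemma}

\begin{proof}
Suppose that the series converges for every conjugate. Let $\Lambda$ be the group generated by the support of $q$, acting on $H\backslash\Gamma$ on the right. Choose a point in each $\Lambda$-orbit and write $x^*$ for the chosen point in the orbit of $x$. Define
\[
\Phi(x)=\sum_{n=0}^\infty t^{-n}\,\PP(xZ_n=x^*).
\]
Conditioning on the first step gives
\begin{equation}\label{eq:super}
\sum_\gamma q(\gamma)\Phi(x\gamma)\le t\,\Phi(x).
\end{equation}
Since the support of $q$ generates $\Lambda$ as a semigroup, $\Phi$ is positive. For the same reason, iterating (\ref{eq:super}) gives, for each $\gamma\in\Lambda$, a constant $c_\gamma$ with $\Phi(x\gamma)\le c_\gamma\Phi(x)$ for all $x$. The stabilizer of $x^*$ is a conjugate of $H$, so $\Phi(x^*)<\infty$, and hence $\Phi$ is finite everywhere. Thus the function
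\[
F_\gamma(x)=\log\frac{\Phi(x\gamma)}{\Phi(x)}
\]
lies between $-\log c_{\gamma^{-1}}$ and $\log c_\gamma$, and so belongs to $\ell^\infty(H\backslash\Gamma)$.

Let $\fm$ be a $\Gamma$-invariant mean and put $\chi(\gamma)=\fm(F_\gamma)$. The identity
\[
F_{\gamma\gamma'}(x)=F_\gamma(x)+F_{\gamma'}(x\gamma)
\]
and the invariance of $\fm$ show that $\chi:\Lambda\to\R$ is a homomorphism. It vanishes on $N\cap\Lambda$, because $N$ acts trivially on $H\backslash\Gamma$. By (\ref{eq:super}) and Jensen's inequality, $\sum_\gamma q(\gamma)F_\gamma(x)\le\log t$ for all $x$. This is a finite sum, so we may apply $\fm$ term by term to obtain
\[
0=\sum_\gamma q(\gamma)\chi(\gamma)\le\log t<0,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:count}
Let $(Z_n)$ be a random walk with $N$-centred law and let $(\Omega_n)$ be overwhelming. Suppose that $\PP(\Omega_n\cap\{Z_n=w\})\le e^{-hn}$ for all $w$ and $n$, where $h\in\R$. Let $V_n$ be the set of values of $Z_n$ on $\Omega_n$. Then, for every $h'<h$, there is a conjugate $H'$ of $H$ such that
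\[
\#(H'\cap V_n)>e^{h'n}\qquad\text{for infinitely many }n.
\]
\end{corollary}

\begin{proof}
Let $c>0$ satisfy $1-\PP(\Omega_n)=O(e^{-cn})$. Choose $t$ with $\max(e^{-c},e^{h'-h})<t<1$, and take $H'$ from Lemma \ref{lem:mean}. If the conclusion failed, we would have $\PP(Z_n\in H')=O(e^{-cn}+e^{(h'-h)n})$, and the series in the lemma would converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\|v\|=1$ and that the right hand side of (\ref{eq:main}) is not $-\infty$. Let $s'<s$ be real numbers smaller than it, so that (\ref{eq:s}) holds, and let $\theta>0$. Choose $0<\eta<1/2$ so small that
\[
\frac{4\eta}{1-2\eta}\le\theta
\qquad\text{and}\qquad
\alpha:=s-s'-5\eta-2\eta|s'|>0.
\]
Apply Corollary \ref{cor:count} to the walk given by Proposition \ref{prop:walk}, with $h=(s-3\eta)T$ and $h'=(s-5\eta)T$. By Lemma \ref{lem:cartan}(i), conjugation by a fixed element changes $\mu$ by a bounded amount. So, for infinitely many $n$, the set
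\[
W_n=\{w\in H:\|\mu(w)-nTv\|\le2\eta nT\}
\]
has more than $e^{(s-5\eta)nT}$ elements.

For $w\in W_n$ we have $\bigl||w|-nT\bigr|\le2\eta nT$, and hence $\mu(w)\in\mathcal C(v,\theta)$. Therefore
\[
\sum_{\substack{w\in H\\ \mu(w)\in\mathcal C(v,\theta)}}e^{-s'|w|}
\ge\sum_{w\in W_n}e^{-s'|w|}\ge e^{\alpha nT}
\]
for infinitely many $n$, and so the series diverges. Since $\theta$ is arbitrary, $\psi_H(v)\ge s'$. This proves (\ref{eq:main}).

If $\iota v=v$, then (\ref{eq:main}) and Lemma \ref{lem:symmetric}(i) give $\psi_H(v)\ge\psi_\Gamma(v)$, and the reverse inequality is clear. If $\Gamma/N$ is amenable, we take $H=N$ and combine (\ref{eq:main}) with (\ref{eq:easy}).
\end{proof}

\section{Critical exponents}\label{sec:exponent}

If $\Gamma$ is Zariski dense, Theorem \ref{th:exponent} follows at once. With $v$ as in Lemma \ref{lem:symmetric}(ii), Theorem \ref{th:main} gives
\[
\delta_\Gamma\ge\delta_H\ge\psi_H(v)=\psi_\Gamma(v)=\delta_\Gamma.
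\]
This solves the problem of \cite{DOT}. In the general case, we construct the walk in the semisimple quotient of the Zariski closure of $\Gamma$ and lift it. We need three classical facts.

\begin{enumerate}[label=(\alph*)]
\item Let $\mathbf L$ be a connected $\R$-subgroup of $\mathbf G$, with Levi decomposition $\mathbf M\ltimes\mathbf U$. Then there is a parabolic $\R$-subgroup of $\mathbf G$ whose unipotent radical contains $\mathbf U$ and which has a Levi $\R$-subgroup containing $\mathbf M$ (Borel--Tits \cite{BT}, Mostow \cite{Mostow56}).
\item A reductive algebraic subgroup of $G$ is preserved by some Cartan involution of $G$ (Mostow \cite{Mostow55}).
\item Let $\Gamma$ be a discrete subgroup of a Lie group $L$, and let $R$ be a closed connected solvable normal subgroup of $L$. Then the closure of the image of $\Gamma$ in $L/R$ has solvable identity component (Auslander; Theorem 8.24 of \cite{Rag}).
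\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:exponent}]
We may assume that $\Gamma$ is infinite. Let $L$ be the identity component, as a Lie group, of its Zariski closure in $G$. Let $\pi:L\to S$ be the projection onto the adjoint group of the quotient of $L$ by its solvable radical. The group $\Gamma\cap\ker\pi$ is solvable and normal in $\Gamma$, so it is finite.

The subgroup $\Gamma\cap L$ is normal and of finite index in $\Gamma$. It has finitely many orbits on $H\backslash\Gamma$, and these are permuted transitively by $\Gamma$, so an invariant mean gives each of them positive mass. Hence $H\cap L$ is co-amenable in $\Gamma\cap L$. Passing to a subgroup of finite index does not change the critical exponent, so we may assume that $\Gamma\subset L$.

The group $\pi(\Gamma)$ is Zariski dense in $S$. The Lie algebra of its closure is therefore an ideal. By (c) this ideal is solvable, so it is zero. Thus $\pi(\Gamma)$ is discrete.

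We next compare displacements in $\Gamma$ and $\pi(\Gamma)$. Write $L=M\ltimes U$, with $M$ reductive and $U$ unipotent, and let $\rho:L\to M$ be the projection. By (a), there is a one-parameter subgroup $(a_t)$, conjugate into $\exp\fa$, which centralizes $M$ and contracts $U$, so that
\begin{equation}\label{eq:contract}
\lim_{t\to\infty}a_t^{-1}\gamma a_t=\rho(\gamma)\qquad\text{for all }\gamma\in L.
\end{equation}
(If $U$ is trivial, take $a_t=e$.) Critical exponents do not depend on the base point, so by (b) we may assume that the Cartan involution at $o$ preserves $M$. Then $Mo$ is totally geodesic, and is the Riemannian product of a Euclidean space with the symmetric space of $S$. The group $M$ acts on the first factor by translations and on the second through $\pi$. Hence
\begin{equation}\label{eq:split}
|\rho(\gamma)|^2=\|\zeta(\gamma)\|^2+|\pi(\gamma)|_S^2,
\end{equation}
where $\zeta$ is a homomorphism from $L$ to a Euclidean vector space and $|\cdot|_S$ denotes displacement in the second factor. Let $\delta$ be the critical exponent of $\pi(\Gamma)$ with respect to $|\cdot|_S$.

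Choose $o'\in X$ such that $t\mapsto a_to'$ is a (possibly constant) geodesic. The function $t\mapsto d(a_to',\gamma a_to')$ is convex, and by (\ref{eq:contract}) it tends to $d(o',\rho(\gamma)o')$ as $t\to\infty$. It is therefore non-increasing, and $d(o',\gamma o')\ge d(o',\rho(\gamma)o')$. With (\ref{eq:split}), this gives $|\gamma|\ge|\pi(\gamma)|_S-4d(o,o')$. Since $\pi$ is finite-to-one on $\Gamma$, we conclude that $\delta_\Gamma\le\delta$.

It remains to prove that $\delta_H\ge\delta$. Let $s<\delta$ and $0<\eta<1$. By Lemma \ref{lem:symmetric}, condition (\ref{eq:s}) holds for $\pi(\Gamma)<S$, with $N$ trivial and a suitable $v$. Let $T$, $(Z_n)$ and $(\Omega_n)$ be given by Proposition \ref{prop:walk}. Lift each step uniformly to its finite fibre in $\Gamma$, to obtain a random walk $(\tilde Z_n)$ with $\pi(\tilde Z_n)=Z_n$. The support of its law is the full preimage of the original support, so it again generates a group as a semigroup. Real characters vanish on finite subgroups, so this law is $\{e\}$-centred. Moreover,
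\[
\PP(\Omega_n\cap\{\tilde Z_n=w\})\le e^{-(s-3\eta)nT}\qquad\text{for all }w\in\Gamma.
\]

Since the law is centred, $\zeta(\tilde Z_1)$ has mean zero. By the law of large numbers, we can fix $k$ with $\EE\|\zeta(\tilde Z_k)\|\le\eta kT$. Then (\ref{eq:split}) and Proposition \ref{prop:walk}(i) give $\EE|\rho(\tilde Z_k)|\le(1+2\eta)kT$. As $\tilde Z_k$ takes finitely many values, (\ref{eq:contract}) allows us to fix $t$ with
\[
\EE\,d(a_to,\tilde Z_ka_to)\le(1+3\eta)kT.
\]
Cut the walk into independent blocks of length $k$. The triangle inequality and Hoeffding's inequality show that the events $\{|\tilde Z_n|\le(1+4\eta)nT\}$ are overwhelming.

Apply Corollary \ref{cor:count} to the intersections of these events with $\Omega_n$. We find a conjugate of $H$ which, for infinitely many $n$, has more than $e^{(s-5\eta)nT}$ elements $w$ with $|w|\le(1+4\eta)nT$. Conjugate subgroups have the same critical exponent, so
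\[
\delta_H\ge\frac{s-5\eta}{1+4\eta}.
\]
Letting $\eta\to0$ and $s\to\delta$ gives $\delta_H\ge\delta\ge\delta_\Gamma$. The reverse inequality is trivial.
\end{proof}

\end{document}
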